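\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\hfill$\Box$\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}
\newcommand{\sr}{\rightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Wp}{\mbox{\rm (W$^+$)}}
\newcommand{\Pp}{\mbox{\rm (P$^+$)}}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large C-systems that embed into the C-system of a module\\[1mm] over a $Jf$-relative monad}

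\vspace{3mm}
{\large\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Voevodsky attached a C-system $C(R,M)$ to a $Jf$-relative monad $R$ and a left module $M$, and described its operations $T,\wt T,S,\wt S,\delta$ by five formulas of untyped syntax. We determine all C-systems in which these formulas hold after an injective encoding of types and terms. The last three formulas can be achieved in every C-system. The first four can be achieved if and only if weakening is injective, except possibly on closed types. All five can be achieved if and only if, in addition, either no type or every type is a strict proposition. We also show that a computable C-system with injective weakening and no strict propositions embeds into $C(R,R)$ for a finitely presented $R$ with decidable equality.
\end{abstract}

\tableofcontents

\subsection{Introduction}

In a dependent type theory, weakening and substitution are defined on raw expressions and make no reference to types. Equality, on the other hand, is judged in a context. Once expressions are taken up to this equality, it is no longer clear that they form the well-typed part of any untyped calculus. In this paper we find out when they do.

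The question has an exact form in the language of C-systems, which are Voevodsky's version \cite{Sub} of Cartmell's contextual categories \cite{Car}. Given a $Jf$-relative monad $R$ and a left module $M$, Voevodsky \cite{V} builds a C-system $C(R,M)$, written there as $C({\bf RR},{\bf LM})$. The main theorem of \cite{V}, proved in its last section, gives five formulas for the B-system operations of $C(R,M)$. The operations $T$ and $\wt T$ shift variables, $S$ and $\wt S$ substitute for one variable, and $\delta$ is the last variable. These formulas determine the C-system, because C-systems and B-systems are equivalent by a theorem of Ahrens, Emmenegger, North and Rijke \cite{AENR}.

For other C-systems a weaker statement is known. By Cartmell's theorem every C-system comes from a generalized algebraic theory, so it is a quotient of a C-subsystem of some $C(R,M)$; such sub-quotients are described in \cite{Mon}. The formulas then hold for representatives, modulo a relation that depends on the context. A generalized algebraic theory can also be reduced to one with two sorts \cite{Two}, but the second sort still depends on the first. We know of no earlier criterion for removing the quotient.

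We call an encoding of the types and terms of a C-system by elements of some $M$ and $R$ an \emph{erasure}. Consider two conditions, stated precisely in Definition \ref{conditions}:
\begin{description}
\item[(W)] weakening is injective, except possibly on closed types;
\item[(P)] either no type or every type is a strict proposition, i.e., a type in which any two elements are equal.
\end{description}
Our main result, Theorem \ref{main}, extends the theorem of \cite{V} to the largest class of C-systems for which it can hold. A C-system has an injective erasure that satisfies
\begin{enumerate}
\item the formulas for $S,\wt S,\delta$, with no hypothesis at all;
\item the formulas for $T,\wt T,S,\wt S$ if and only if (W) holds;
\item all five formulas if and only if (W) and (P) hold.
\end{enumerate}
The C-systems in (3) are, up to isomorphism, exactly the C-subsystems of the C-systems $C(R,M)$. A unit type with the $\eta$-rule is a well-known obstacle to untyped conversion, and typed and untyped conversion have been compared for particular theories, see e.g.\ \cite{LB}. The theorem gives the complete list of obstacles for arbitrary C-systems, with no assumption of confluence or normalization.

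Sections \ref{general} and \ref{erasures} contain the definitions, the necessity of the conditions, and assertion (1). In Section \ref{chains} we build erasures from models in which all types have the same cardinality. This idea is familiar from the erasure of sorts in many-sorted first order logic \cite{CLS}. In Section \ref{universal} we compute the kernel of the universal erasure, and in Section \ref{faithful} we prove the main theorem. There we also show, in the countable case, that the operations attached to inference rules extend to untyped operations. The equations between these operations need not extend.

The last two sections concern the quality of the untyped calculus. For a computable C-system with injective weakening and no strict propositions, the universal untyped equality is decidable (Theorem \ref{decidable}). This is a dependently typed counterpart of Pigozzi's theorem on disjoint unions of equational theories \cite{Pig}. Moreover, one can take $M=R$, with $R$ given by finitely many first order operations and equations, and keep equality decidable (Theorem \ref{finite}). That statement is modelled on the embedding theorems of Higman and Clapham for groups \cite{Hig,Cla}. Its proof uses an auxiliary sort of codes, a device that goes back to Kleene \cite{Kle} and to algebraic specifications with hidden sorts \cite{BH}.

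As in \cite{V}, $f\circ g$ means $f$ followed by $g$. All C-systems are small. Unlike \cite{V}, we reason in classical set theory.

\subsection{Some general remarks on types and terms}\label{general}

Let $CC$ be a C-system. We use the notation of \cite{Sub,V}. In particular $\Delta\ge\Gamma$ means that $\Gamma$ is obtained from $\Delta$ by iterating $ft$, and $p_{\Delta,\Gamma}$ is the corresponding composite of p-morphisms. For $f:\Gamma'\sr\Gamma$ we have the iterated canonical pull-back $q(f,\Delta):f^*\Delta\sr\Delta$.

Let $Ty(\Gamma)$ be the set of objects $A$ with $l(A)>0$ and $ft(A)=\Gamma$. Let $Tm(\Gamma,A)$ be the set of sections of $p_A$, and $Tm(\Gamma)$ the union of these sets. Their elements are the \emph{types} and \emph{terms} over $\Gamma$, and an \emph{expression} is a type or a term. Pull-back makes $Ty$ and $Tm$ into presheaves. Since the canonical squares are pull-backs, for $A\in Ty(\Gamma)$ the function $g\mapsto(g\circ p_A,\,g^*\delta(A))$ is a bijection
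\begin{equation}\label{ext}
Hom(\Delta,A)\cong\{(f,t)\mid f:\Delta\sr\Gamma,\ t\in Tm(\Delta,f^*A)\}.
\end{equation}

Let $l(\Gamma)=n$ and $\Gamma_i=ft^{n-i}(\Gamma)$. The \emph{variables} of $\Gamma$ are the terms $v_i=p_{\Gamma,\Gamma_{i+1}}^*\delta(\Gamma_{i+1})$ for $0\le i<n$. The \emph{components} of $f:\Delta\sr\Gamma$ are the terms $f_i=f^*v_i$. They determine $f$ by (\ref{ext}), and $(g\circ f)_i=g^*f_i$. For $A\in Ty(\Gamma)$, $t\in Tm(\Gamma,A)$ and $l(\Delta)=m$, the morphisms $p_A$, $t$ and $q(f,A)$ have components
\begin{equation}\label{comp}
(v_0,\dots,v_{n-1}),\qquad (v_0,\dots,v_{n-1},t),\qquad (p^*f_0,\dots,p^*f_{n-1},v_m),
\end{equation}
where $p$ stands for the evident projection.

For $m\le n$ and $Y\in Ty(\Gamma_m)$ put $w=q(p_Y,\Gamma)$. For $m<n$ and $r\in Tm(\Gamma_m,\Gamma_{m+1})$ put $\sigma=q(r,\Gamma)$. By (\ref{comp}), the components of $w$ and $\sigma$ are
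\begin{equation}\label{ws}
(v_0,\dots,v_{m-1},v_{m+1},\dots,v_n),\qquad (v_0,\dots,v_{m-1},p^*r,v_m,\dots,v_{n-2}).
\end{equation}
On a type $A$ and a term $t$ over $\Gamma$, the B-system operations are by definition
$$T(Y,A)=w^*A,\quad \wt T(Y,t)=w^*t,\quad S(r,A)=\sigma^*A,\quad \wt S(r,t)=\sigma^*t.$$

\begin{definition}\label{conditions}
A type $A$ is a strict proposition if $p_A$ is a monomorphism. We consider the following conditions on $CC$.
\begin{description}
\item[\Wp] For all $\Gamma$ and $Y\in Ty(\Gamma)$, the function $p_Y^*$ is injective on $Ty(\Gamma)$ and on each $Tm(\Gamma,A)$.
\item[\rm (W)] The same, except that injectivity on $Ty(pt)$ is not required.
\item[\Pp] No type is a strict proposition.
\item[\rm (P)] Either no type or every type is a strict proposition.
\end{description}
Two expressions over $\Gamma$ are stably equal if they have the same image under $p_{\Delta,\Gamma}^*$ for some $\Delta\ge\Gamma$.
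\end{definition}

\begin{lemma}\label{basic}
One has:
\begin{enumerate}
\item {\rm (W)} and $Tm(pt)\ne\emptyset$ imply \Wp;
\item \Pp\ implies that $\delta(A)$ is never of the form $p_A^*t$;
\item {\rm (W)} and \Pp\ imply that the variables of every object are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c\in Tm(pt,C)$, and let $A,A',Y\in Ty(pt)$ satisfy $p_Y^*A=p_Y^*A'$. Then $A$ and $A'$ agree over $p_C^*Y$, which maps to $Y$. By (W) they agree over $C$. Applying $c^*$ gives $A=A'$.

(2) If $\delta(A)=p_A^*t$, then $g^*\delta(A)=(g\circ p_A)^*t$ for every $g:\Delta\sr A$. So $p_A$ is a monomorphism by (\ref{ext}).

(3) Suppose that $v_i=v_j$ over $\Gamma$ with $i<j$. Apply (W) first to the types of these terms and then to the terms. It gives $v_i=v_j$ over $\Gamma_{j+1}$, which contradicts (2).
\end{proof}

\subsection{Erasures of a C-system}\label{erasures}

A $Jf$-relative monad $R$ consists of sets $R(n)$, elements $x_0,\dots,x_{n-1}\in R(n)$, and elements $u(f)\in R(m)$ for $u\in R(n)$ and $f\in R(m)^n$. They satisfy
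$$x_i(f)=f_i,\qquad u(x_0,\dots,x_{n-1})=u,\qquad u(f)(g)=u(f_0(g),\dots,f_{n-1}(g)).$$
A left module $M$ consists of sets $M(n)$ and elements $u(f)\in M(m)$ for $u\in M(n)$ and $f\in R(m)^n$, satisfying the last two identities. We call $(R,M)$ a \emph{pair}. Pairs are the algebras of a finitary many-sorted equational theory, so they have products and can be given by generators and relations. For sets $X$ and $V$ we write $O(X,V)$ for the pair $R(n)=Fun(X^n,X)$, $M(n)=Fun(X^n,V)$.

For $u$ in $R(n)$ or $M(n)$, and $r\in R(m)$, one sets as in \cite{V}
\begin{align*}
\partial_n^m(u)&=u(x_0,\dots,x_{m-1},x_{m+1},\dots,x_n) && (m\le n),\\
\theta_{m,n}(r,u)&=u(x_0,\dots,x_{m-1},r(x_0,\dots,x_{m-1}),x_m,\dots,x_{n-2}) && (m<n).
\end{align*}
These have $n+1$ and $n-1$ variables respectively. Let $R(\omega)$ and $M(\omega)$ be the colimits along the functions $\partial_n^n$.

\begin{lemma}\label{retr}
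The function $\partial_n^n$ is injective on $R(n)$. It is injective on $M(n)$ if $R(n)\neq\emptyset$, in particular if $n>0$.
\end{lemma}
\begin{proof}
Any $r\in R(n)$ gives a left inverse $\theta_{n,n+1}(r,-)$.
\end{proof}

We need the following facts from the last section of \cite{V}. The objects of length $n$ in $C(R,M)$ are the sequences $(E_0,\dots,E_{n-1})$ with $E_i\in M(i)$. The morphisms from an object of length $m$ to one of length $n$ are the elements of $R(m)^n$, composed by substitution. The p-morphisms are $(x_0,\dots,x_{n-1})$, and the q-morphism over $f\in R(m)^n$ is $(\partial_m^mf_0,\dots,\partial_m^mf_{n-1},x_m)$. The terms are the sequences $(x_0,\dots,x_{n-1},u)$, with $u=x_{n-1}$ in the case of $\delta$. Pull-back along $f$ changes the last entry $u$ of a type or term to $u(f)$.

\begin{definition}
An erasure of $CC$ in $(R,M)$ is a family of functions
$$|-|:Ty(\Gamma)\sr M(l(\Gamma)),\qquad |-|:Tm(\Gamma)\sr R(l(\Gamma)).$$
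It is faithful if it is injective on each $Ty(\Gamma)$ and each $Tm(\Gamma,A)$. We consider three laws, in which $l(\Gamma)=n$, $e$ is an expression over $\Gamma$, and $w,\sigma$ are as in (\ref{ws}):
$$(T)\ \ |w^*e|=\partial_n^m|e|,\qquad (S)\ \ |\sigma^*e|=\theta_{m,n}(|r|,|e|),\qquad (\delta)\ \ |\delta(\Gamma)|=x_{n-1}.$$
An erasure is homomorphic if, for all $\Gamma$, $e$ and $f:\Delta\sr\Gamma$,
\begin{equation}\label{hom}
|v_i|=x_i,\qquad |f^*e|=|e|(|f_0|,\dots,|f_{n-1}|).
\end{equation}
\end{definition}

Put $F(\Gamma)=(|\Gamma_1|,\dots,|\Gamma_n|)$, and send $t\in Tm(\Gamma,A)$ to $(F(A),|t|)$. For a faithful erasure this identifies $Ob(CC)$ and $\wt{Ob}(CC)$ with subsets of the B-sets of $C(R,M)$. Law $(T)$ then says that the operations $T,\wt T$ of $CC$ are given by the first two formulas of \cite{V}. Law $(S)$ says the same of $S,\wt S$ and the next two formulas. Law $(\delta)$ is the fifth formula $\delta(\Gamma)=(T(\Gamma,\Gamma),x_{n-1})$, where $T$ is the operation of $CC$.

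\begin{lemma}\label{homs}
A homomorphic erasure satisfies all three laws. Homomorphic erasures correspond to homomorphisms $CC\sr C(R,M)$. The faithful ones correspond to embeddings, i.e., to isomorphisms onto C-subsystems.
\end{lemma}
\begin{proof}
The laws follow from (\ref{hom}) and (\ref{ws}). Given a homomorphic erasure, define $F$ on objects as above and put $F(f)=(|f_0|,\dots,|f_{n-1}|)$. By (\ref{hom}) this is a functor that commutes with pull-back of types. By (\ref{comp}) it preserves p- and q-morphisms. It therefore preserves the sections $s_f$, which are determined by the pull-back property.

Conversely, taking the last entry is a homomorphic erasure of $C(R,M)$, and its composite with a homomorphism is again one. The two constructions are mutually inverse. The erasure is faithful exactly when $F$ is injective on objects and terms. In that case $F$ is injective on morphisms too, since components determine a morphism.
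\end{proof}

\begin{proposition}\label{nec}
If $CC$ has a faithful erasure satisfying $(T)$, then {\rm (W)} holds, and \Wp\ holds when $M=R$. If the erasure also satisfies $(\delta)$, then {\rm (P)} holds, and \Pp\ holds when $x_0\ne x_1$ in $R(2)$.
\end{proposition}
\begin{proof}
For $Y\in Ty(\Gamma)$ we have $|p_Y^*e|=\partial_n^n|e|$. So the first assertion follows from Lemma \ref{retr}.

Let $A\in Ty(\Gamma)$ be a strict proposition, let $l(\Gamma)=n$, and put $Z=p_A^*A$. The morphisms $p_Z$ and $q(p_A,A)$ from $Z$ to $A$ coincide, so $v_n=v_{n+1}$ over $Z$. Laws $(T)$ and $(\delta)$ give $x_n=x_{n+1}$ in $R(n+2)$. By substitution, every $R(k)$ has at most one element. Hence every $Tm(\Delta,B)$ has at most one element, and every type is a strict proposition by (\ref{ext}).
\end{proof}

\begin{problem}
For an arbitrary C-system, to construct a faithful erasure satisfying $(S)$ and $(\delta)$.
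\end{problem}
\begin{construction}\rm\label{always}
Fix an object $\Delta$, and let $X=Tm(\Delta)$ and $V=Ty(\Delta)\amalg\{*\}$. For $l(\Gamma)=n$, call $\xi\in X^n$ \emph{valid} for $\Gamma$ if it is the sequence of components of some $f:\Delta\sr\Gamma$. In this case put $|e|(\xi)=f^*e$. Otherwise $n>0$, and we put $|A|(\xi)=*$ for types and $|t|(\xi)=\xi_{n-1}$ for terms. This is an erasure in $O(X,V)$. Law $(\delta)$ holds, because $|\delta(\Gamma)|(\xi)=\xi_{n-1}$ in both cases.

To check $(S)$, take $\xi\in X^{n-1}$. Let $\xi'$ be obtained from $\xi$ by inserting $|r|(\xi_0,\dots,\xi_{m-1})$ at position $m$. We must show that $|\sigma^*e|(\xi)=|e|(\xi')$. If $\xi$ comes from $f:\Delta\sr r^*\Gamma$, then $\xi'$ comes from $f\circ\sigma$ by (\ref{ws}), and both sides are $f^*\sigma^*e$.

Conversely, suppose that $\xi'$ comes from $g:\Delta\sr\Gamma$, and put $h=g\circ p_{\Gamma,\Gamma_m}$. Then $\xi'_m=h^*r$, so $g\circ p_{\Gamma,\Gamma_{m+1}}=h\circ r$. The pull-back property gives $f$ with $g=f\circ\sigma$, and the components of $f$ are $\xi$.

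It remains to consider the case where both sequences are invalid. For a type, both sides are $*$. For a term, they are $\xi_{n-2}$ and $\xi'_{n-1}$. These are the same entry if $m<n-1$. If $m=n-1$, then $\xi$ is invalid for $r^*\Gamma=\Gamma_m$, and so $\xi'_{n-1}=|r|(\xi)=\xi_{n-2}$.

Evaluation at the components of $Id_\Delta$ recovers each expression over $\Delta$ from its erasure. The product of these erasures over all $\Delta$ is therefore faithful.
\end{construction}

\subsection{Erasures defined by chains}\label{chains}

A \emph{chain} $N$ in $CC$ is a sequence of objects with $N_0=pt$ and $N_{k+1}\in Ty(N_k)$. For a presheaf $Q$ let $Q(N)$ be the colimit of the sets $Q(N_k)$. This defines $Ty(N)$, $Tm(N)$ and $Hom(N,\Gamma)$. Let $Tm(N,a)$ be the set of elements of $Tm(N)$ of type $a\in Ty(N)$. The variables of the objects $N_k$ give elements $v_0,v_1,\ldots$ of $Tm(N)$.

An element $\gamma\in Hom(N,\Gamma)$ has components $\gamma_i\in Tm(N)$, and it sends an expression $e$ over $\Gamma$ to an element $\gamma^*e$ of $Ty(N)$ or $Tm(N)$. Filtered colimits of sets commute with pull-backs, so (\ref{ext}) remains true with $N$ in place of $\Delta$.

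A chain is \emph{saturated} if, for all $k$ and $\Delta>N_k$, there are infinitely many $i\ge k$ such that $p_{N_i,N_k}^*\Delta$ belongs to the chain. In a saturated chain every $a\in Ty(N)$ is the type of $v_i$ for infinitely many $i$.

\begin{lemma}\label{sat}
In a countable C-system other than $\{pt\}$, every object belongs to a saturated chain.
\end{lemma}
\begin{proof}
Start with $\Gamma_0,\dots,\Gamma_n=\Gamma$. Go through a list in which every pair $(k,\Delta)$ occurs infinitely often. Let $N_i$ be the last object constructed so far. If $k\le i$ and $\Delta>N_k$, prolong the sequence to $p^*_{N_i,N_k}\Delta$. Otherwise do nothing. The pairs with $k=0$ make the sequence infinite. Any pair with $\Delta>N_k$ is then used infinitely often.
\end{proof}

A \emph{coding} of $N$ in a set $X$ is a function $\beta:Tm(N)\sr X$ that restricts to a bijection $Tm(N,a)\sr X$ for every $a$.

\begin{problem}
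Given a coding $\beta$ of $N$ in $X$, to construct a homomorphic erasure of $CC$ in $O(X,Ty(N))$.
\end{problem}
\begin{construction}\rm\label{coded}
For $\gamma\in Hom(N,\Gamma)$ put $\beta\gamma=(\beta(\gamma_0),\dots,\beta(\gamma_{n-1}))$. By (\ref{ext}) and induction on $n=l(\Gamma)$, this is a bijection $Hom(N,\Gamma)\sr X^n$. We may therefore define
\begin{equation}\label{eval}
|A|(\beta\gamma)=\gamma^*A,\qquad |t|(\beta\gamma)=\beta(\gamma^*t).
\end{equation}
Then $|v_i|$ is the $i$-th projection. For $f:\Delta\sr\Gamma$ and $\gamma\in Hom(N,\Delta)$ we have $|f^*e|(\beta\gamma)=|e|(\beta(\gamma\circ f))$. The $i$-th entry of $\beta(\gamma\circ f)$ is $\beta(\gamma^*f_i)=|f_i|(\beta\gamma)$. This proves (\ref{hom}).
\end{construction}

\subsection{The universal erasure}\label{universal}

Let $(R_{CC},M_{CC})$ be the pair with one generator $[e]$ for each expression $e$ of $CC$, and with the equalities (\ref{hom}) as relations. Every homomorphic erasure factors through $e\mapsto[e]$ by a unique morphism of pairs.

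If some object has two equal variables, then every $R_{CC}(n)$ has at most one element. In all other cases the kernel of the universal erasure is as follows.

\begin{theorem}\label{kernel}
Suppose that the variables of every object of $CC$ are pairwise distinct. Let $e,e'$ be two types or two terms over $\Gamma$. Then $[e]$ and $[e']$ agree in $M_{CC}(\omega)$, respectively $R_{CC}(\omega)$, if and only if $e$ and $e'$ are stably equal.
\end{theorem}
\begin{proof}
The ``if'' part follows from law $(T)$. Suppose that $[e]$ and $[e']$ agree. A derivation of this equality involves finitely many generators and relations, and these lie in a countable C-subsystem. The subsystem inherits the hypothesis, and stable equality in it implies stable equality in $CC$. So we may assume that $CC$ is countable.

Take a saturated chain $N$ through $\Gamma$. The elements $v_i\in Tm(N)$ are pairwise distinct, so every $Tm(N,a)$ is countably infinite. Hence $N$ has a coding $\beta$ in $\nat$. If $e,e'$ are terms with different classes in $Tm(N)$, we can arrange that these classes have different codes. This is automatic when they have the same type. Otherwise we compose one of the bijections with a transposition, if necessary.

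The erasure of Construction \ref{coded} factors through the universal one, and all functions $\partial_n^n$ of $O(\nat,Ty(N))$ are injective. Thus $|e|=|e'|$. Apply (\ref{eval}) to the class $\gamma$ of $Id_\Gamma$. It shows that $e$ and $e'$ have the same class in $Ty(N)$ or $Tm(N)$, so they are stably equal.
\end{proof}

Let $\TT$ be a generalized algebraic theory in the formal syntax of \cite{Car}, where each symbol takes all variables of its introductory context as arguments. Let $C(\TT)$ be its C-system. Let $\TT^\flat$ be the equational theory on raw terms and raw types obtained by deleting contexts and typings from the equality axioms of $\TT$.

\begin{lemma}\label{flat}
The universal pair of $C(\TT)$ consists of the raw terms and raw types modulo $\TT^\flat$.
\end{lemma}
\begin{proof}
By induction on derivations, judgementally equal expressions are equal in $\TT^\flat$. So passing to classes modulo $\TT^\flat$ is an erasure, and it clearly satisfies (\ref{hom}).

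Given another homomorphic erasure, we are forced to interpret each symbol $G$ by $|G(v_0,\dots,v_{k-1})|$. The arguments of a well-formed occurrence of $G$ are the components of a morphism into its introductory context. By (\ref{hom}) and induction, each well-formed expression $e$ is therefore interpreted by $|e|$. In particular the axioms of $\TT^\flat$ hold.
\end{proof}

Together with Theorem \ref{kernel}, this gives the following statement. The untyped derivations in it may pass through ill-typed expressions.

\begin{corollary}\label{gat}
Suppose that $\TT$ does not equate two distinct variables in any context. Then two well-formed terms, or two well-formed types, in a context $\Gamma$ are equal in $\TT^\flat$ if and only if they are judgementally equal in some extension of $\Gamma$.
\end{corollary}

\subsection{The C-systems that have a faithful erasure}\label{faithful}

\begin{theorem}\label{main}
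Let $CC$ be a C-system and let $J$ be a subset of $\{(T),(S),(\delta)\}$. A faithful erasure of $CC$ satisfying the laws in $J$ exists
\begin{enumerate}
\item always, when $(T)\notin J$;
\item if and only if {\rm (W)} holds, when $(T)\in J$ and $(\delta)\notin J$;
\item if and only if {\rm (W)} and {\rm (P)} hold, when $(T),(\delta)\in J$.
\end{enumerate}
Moreover, $CC$ embeds into some $C(R,M)$ if and only if {\rm (W)} and {\rm (P)} hold.
\end{theorem}
\begin{proof}
Assertion (1) is Construction \ref{always}. The conditions are necessary by Proposition \ref{nec} and Lemma \ref{homs}.

Assume (W) and (P). We show that the universal erasure is faithful, which proves (3) and the last assertion. We first claim that two types over $\Gamma$, or two terms of the same type, with the same universal erasure are stably equal. Under \Pp\ this follows from Lemma \ref{basic}(3) and Theorem \ref{kernel}.

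Otherwise all p-morphisms are monomorphisms. Then $CC$ is a preorder, and the claim about terms is trivial. Any objects $\Gamma$ and $\Delta$ receive morphisms from $p_{\Gamma,pt}^*\Delta$, so the colimit $V$ of the sets $Ty(\Gamma)$ is directed. Sending a type to its class defines a homomorphic erasure in $O(\{*\},V)$. Two types over $\Gamma$ with the same class agree over some $\Delta$ that maps to $\Gamma$. They therefore agree over $p_{\Gamma,pt}^*\Delta\ge\Gamma$, and the claim follows.

By (W), the claim gives all the required injectivity except on $Ty(pt)$. By Lemma \ref{basic}(1) it gives that too when $Tm(pt)\ne\emptyset$. Suppose that $Tm(pt)=\emptyset$. Consider the pair
$$R(0)=\emptyset,\qquad M(0)=Ty(pt),\qquad R(n)=M(n)=\{*\}\quad(n>0),$$
and the erasure in it that is the identity on $Ty(pt)$. It is homomorphic, because the only morphism with domain $pt$ is the identity. Hence the universal erasure is injective on $Ty(pt)$ in this case as well.

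It remains to prove sufficiency in (2). Let $R_*(n)=\{x_0,\dots,x_{n-1},*\}$ be the monad with one constant. Define a C-system $CC'$ with the same objects as $CC$, with
$$Hom_{CC'}(\Delta,\Gamma)=Hom_{CC}(\Delta,\Gamma)\times R_*(l(\Delta))^{l(\Gamma)},$$
and with componentwise structure. It has the same types as $CC$. Its terms over $\Gamma$ are the pairs $(t,u)$ with $u\in R_*(l(\Gamma))$, and $(f,g)^*(t,u)=(f^*t,u(g))$. So $CC'$ inherits (W). It satisfies \Pp, because $Id_A$ and $(Id_A,(x_0,\dots,x_{n-1},*))$ are different endomorphisms of $A$ over $ft(A)$, where $n=l(ft(A))$.

Thus $CC'$ has a faithful homomorphic erasure. The injections $A\mapsto A$ and $t\mapsto(t,*)$ commute with $T,\wt T,S,\wt S$. Composing with them gives a faithful erasure of $CC$ that satisfies $(T)$ and $(S)$.
\end{proof}

\begin{example}\rm
In the C-system of the theory of categories, contexts are finite graphs and terms are vertices or paths. So \Wp\ and \Pp\ hold. This C-system is not of the form $C(R,M)$, since it has non-isomorphic objects of length two.

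The two conditions are independent. The theory with two sorts and the single axiom $x=y$ in the second sort satisfies (W) but not (P). The theory with sorts $o,o'$, constants $a,b:o$ and the axiom $z:o'\vdash a=b$ satisfies (P) but not (W).
\end{example}

We now turn to operations attached to inference rules. Let $Ty_d(\Gamma)$ and $Tm_d(\Gamma)$ be the sets of types and of terms over objects $\Delta\ge\Gamma$ with $l(\Delta)=l(\Gamma)+d$. These are presheaves. Let $Q$ be a finite product of such presheaves. A \emph{rule} of arity $Q$ is a natural transformation $\phi$ from a subpresheaf $D\subset Q$ to $Ty$ or to $Tm$. Dependent products, abstraction and application are rules in this sense.

Let $O(n)=Fun(\nat^n,\nat)$. In $C(O,O)$, over an object of length $n$, the value of $Ty_d$ is $O(n)\times\dots\times O(n+d)$, and $Tm_d$ has one more factor $O(n+d)$. So the value of $Q$ is $Fun(\nat^n,Q_0)$, where $Q_0$ is its value at $pt$, and pull-back is precomposition. Any function $Q_0\sr\nat$, applied pointwise, is thus an everywhere defined untyped binding operation that commutes with substitution.

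\begin{proposition}\label{rules}
Every countable C-system satisfying \Wp\ and \Pp\ has an embedding $F$ into $C(O,O)$ with the following property. For each rule $\phi$ there is $\Phi:Q_0\sr\nat$ such that
$$|\phi(a)|(\xi)=\Phi(F(a)(\xi))\qquad\text{for all $\Gamma$, $a\in D(\Gamma)$ and $\xi\in\nat^{l(\Gamma)}$}.$$
\end{proposition}
\begin{proof}
The case of $\{pt\}$ is trivial. Otherwise take a saturated chain $N$ and a coding $\beta$ in $\nat$, and identify $Ty(N)$ with a subset of $\nat$. Let $F$ be given by Construction \ref{coded}. Define $j:Q(N)\sr Q_0$ by
$$j(a)=F(a)(\beta(v_0),\dots,\beta(v_{k-1}))\qquad (a\in Q(N_k)).$$
Since $F$ commutes with pull-back, $j$ is well defined and $F(a)(\beta\gamma)=j(\gamma^*a)$.

We claim that $j$ is injective. It suffices to treat $Ty_d$ and then $Tm_d$, by induction on $d$. Let $a,a'\in Q(N_k)$ and $j(a)=j(a')$. By induction they lie over the same $\Delta\ge N_k$, and they have the same type if they are terms. Choose $i$ such that $p_{N_i,N_k}^*\Delta$ is in the chain, and put $\gamma=q(p_{N_i,N_k},\Delta)$. The first $k$ components of $\gamma$ are $v_0,\dots,v_{k-1}$. Hence $|a|(\beta\gamma)=|a'|(\beta\gamma)$, and $\gamma^*a=\gamma^*a'$ by (\ref{eval}). But $\gamma$ is a pull-back of $p_{N_i,N_k}$, so it is isomorphic over $\Delta$ to a composite of p-morphisms. By \Wp\ we get $a=a'$.

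The case $k=0$ shows that $F$ is an embedding. For $a\in D(N)$, let $\Phi(j(a))$ be $\phi(a)$ if this is a type and $\beta(\phi(a))$ if it is a term. Let $\Phi$ be $0$ elsewhere. The required equality follows from (\ref{eval}) and the naturality of $\phi$.
\end{proof}

\begin{remark}\rm
Equations between rules need not extend to all untyped arguments, and Corollary \ref{gat} fails for theories with binders. Consider the simply typed $\lambda$-calculus with a group structure on a base type. Its model in sets on a non-trivial group separates variables. If the $\beta$-rule holds for all raw terms, a fixed point combinator gives $z$ with $z=z\cdot x$. Then $x=1$, and all raw terms are equal. Inconsistencies of this kind are well known, cf.\ \cite{HP}.
\end{remark}

\subsection{Some computations with the universal erasure}\label{computing}

A C-system or a pair is \emph{computable} if its underlying sets are decidable subsets of $\nat$ and all its operations, including length or arity, are computable. A pair with a computable set of generators and decidable equality becomes computable when each element is represented by its first formal expression. We say that \emph{strengthening is decidable} in a computable C-system if, given a type $Y$ and an expression $e$ over $Y$, one can decide whether $e$ is in the image of $p_Y^*$.

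\begin{theorem}\label{decidable}
Let $CC$ be computable and satisfy \Wp\ and \Pp. Then:
\begin{enumerate}
\item equality in $R_{CC}(m)$ and $M_{CC}(m)$ is decidable, uniformly in $m$;
\item if strengthening is decidable and $l(\Gamma)=n\le m$, the images of $Ty(\Gamma)$ in $M_{CC}(m)$ and of $Tm(\Gamma,A)$ in $R_{CC}(m)$ under $e\mapsto[e](x_0,\dots,x_{n-1})$ are decidable, uniformly in $\Gamma$, $A$ and $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $CC\ne\{pt\}$. We construct a coding for which evaluation at a single point detects equality in the universal pair.

\emph{The coding.} Let $N$ be the chain of Lemma \ref{sat}, with $N_n=\Gamma$. For assertion (1), take $\Gamma=pt$. By \Wp\ we may regard $Ty(N_k)$ and $Tm(N_k)$ as subsets of $Ty(N)$ and $Tm(N)$. By Lemma \ref{basic}, the $v_i$ are distinct, and $v_i\in Tm(N_k)$ only for $i<k$. Let $Z\subset Tm(N)$ be the complement of the variables, and put
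$$X=Z\amalg\{g_0,g_1,\dots\}.$$
Fix an enumeration of $X$. Fix also $\lambda:X\sr\nat$ with $\lambda(g_j)=0$ and $z\in Tm(N_{\lambda(z)})$ for $z\in Z$.

Put $\beta(z)=z$ for $z\in Z$, and $\beta(v_k)=g_k$ for $k<n$. For $k\ge n$, let $a$ be the type of $v_k$. Define $\beta(v_k)$ to be the first $\xi\in X$ such that
\begin{itemize}
\item $\lambda(\xi)\le k$ and $\xi\notin Z\cap Tm(N,a)$;
\item $\xi\ne\beta(v_j)$ for all $j<k$ with $v_j$ of type $a$.
\end{itemize}
Such a $\xi$ exists because there are infinitely many $g_j$. By construction $\beta$ is injective on $Tm(N,a)$. Suppose that some $\xi$ were missing from the image of $Tm(N,a)$. Then $\xi$ would be eligible for all but finitely many variables of type $a$. Their infinitely many distinct codes would all precede $\xi$, which is impossible. So $\beta$ is a coding.

Construction \ref{coded} gives a morphism from the universal pair to $O(X,Ty(N))$. For $u$ in $R_{CC}(m)$ or $M_{CC}(m)$, let $\epsilon(u)$ be the value of its image at $(g_0,\dots,g_{m-1})$.

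\emph{The function $\epsilon$ is injective.} Define $y_k\in R_{CC}(\omega)$ by recursion. If $\beta(v_k)=g_j$, put $y_k=x_j$. If $\beta(v_k)=z\in Z$, then $z\in Tm(N_k)$, and we put $y_k=[z](y_0,\dots,y_{k-1})$. For an expression $e$ over $N_k$ put
$$H(e)=[e](y_0,\dots,y_{k-1}).$$
By (\ref{hom}) this is independent of $k$, and $H(v_k)=y_k$. Define $h:X\sr R_{CC}(\omega)$ by $h(g_j)=x_j$ and $h(z)=H(z)$. Then $h(\beta(t))=H(t)$ for all $t\in Tm(N)$.

For $\gamma\in Hom(N,\Delta)$ and $e$ over $\Delta$, (\ref{hom}) gives $H(\gamma^*e)=[e](H(\gamma_0),H(\gamma_1),\dots)$. Every $\xi\in X^{l(\Delta)}$ is of the form $\beta\gamma$. Hence, by (\ref{eval}),
$$h(|t|(\xi))=[t](h(\xi_0),h(\xi_1),\dots),\qquad H(|A|(\xi))=[A](h(\xi_0),h(\xi_1),\dots).$$
By induction on a formal expression for $u$, the element $h(\epsilon(u))$, respectively $H(\epsilon(u))$, is the image of $u$ in $R_{CC}(\omega)$, respectively $M_{CC}(\omega)$. By Lemma \ref{retr} this image determines $u$, unless $u\in M_{CC}(0)$ and $R_{CC}(0)=\emptyset$. In that case $u=[A]$ for some $A\in Ty(pt)$, and $\epsilon(u)=A$.

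\emph{The algorithms.} The chain is computable from $\Gamma$. Equality in $Ty(N)$ and $Tm(N)$ is decided over any common $N_k$. A term over $N_k$ lies in $Z$ exactly when it differs from $v_0,\dots,v_{k-1}$. We obtain a computable enumeration of $X$, and a computable $\lambda$, by listing the $g_j$ together with the pairs $(k,t)$, $t\in Tm(N_k)$, and discarding variables and repetitions. Then $\beta$ is computable, and its inverse on each $Tm(N,a)$ is found by search. So (\ref{eval}) computes $\epsilon$ on formal expressions, which proves (1).

The identity of $\Gamma$ has code $(g_0,\dots,g_{n-1})$. Thus $u\in M_{CC}(m)$ comes from $Ty(\Gamma)$ exactly when $\epsilon(u)\in Ty(\Gamma)$. Likewise $u\in R_{CC}(m)$ comes from $Tm(\Gamma,A)$ exactly when the element of $Tm(N,A)$ with code $\epsilon(u)$ lies in $Tm(\Gamma)$. For an expression given over $N_k$, $k\ge n$, this takes at most $k-n$ tests of strengthening, each preimage being unique and found by search. This proves (2).
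\end{proof}

A many-sorted equational theory is a special case of a generalized algebraic theory. Call it \emph{admissible} if it has finitely many sorts, a computable signature, decidable provable equality and a closed term of each sort, and if it does not prove $x=y$ in any sort. The term part of $\TT^\flat$ is then the one-sorted theory obtained by forgetting the sorts. Denote its monad by $R^\flat_\TT$.

\begin{corollary}\label{sorts}
If $\TT$ is admissible, then $R^\flat_\TT$ is computable. The terms of a given sort in a given context of length $n$, modulo $\TT$, inject into $R^\flat_\TT(n)$ with uniformly decidable image.
\end{corollary}
\begin{proof}
The C-system $C(\TT)$ is computable. Closed terms give a computable section $s$ of each $p_Y$. So \Wp\ holds, and strengthening is decided by testing $e=p_Y^*s^*e$. If $x=y$ were provable in some context, substituting closed terms for the other variables would prove it outright. So \Pp\ holds. Now apply Lemmas \ref{basic}(3) and \ref{flat} and Theorems \ref{kernel} and \ref{decidable}.
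\end{proof}

\subsection{Embeddings over finitely presented monads}

A monad is \emph{finitely presented} if it is the monad of terms of a one-sorted equational theory with finitely many symbols and axioms.

\begin{theorem}\label{finite}
Let $CC$ be computable and satisfy \Wp\ and \Pp. Then there are a finitely presented monad $R$, with decidable equality and with $x_0\ne x_1$, and a computable embedding $F:CC\sr C(R,R)$. They can be chosen so that the images of $Ob(CC)$ and $\wt{Ob}(CC)$ are decidable if and only if strengthening is decidable in $CC$.
\end{theorem}

Both \Wp\ and \Pp\ are necessary here, by Proposition \ref{nec}.

\begin{proof}
For $CC=\{pt\}$ take the empty theory. Assume from now on that $CC\neq\{pt\}$.

\emph{Step 1: a monad with a constant and a pairing.} Put $R_0(n)=R_{CC}(n+1)$ and $M_0(n)=M_{CC}(n+1)$, with the last variable treated as a constant. By Theorems \ref{kernel} and \ref{decidable}, this is a computable pair with $x_0\ne x_1$, and $e\mapsto\partial_n^n[e]$ is a faithful homomorphic erasure in it. The images of the sets $Ty(\Gamma)$ and $Tm(\Gamma,A)$ are uniformly decidable if strengthening is.

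Define a theory $\TT_1$ with three sorts $tm$, $ty$ and $pr$. It has a symbol $tm^n\sr tm$ for each element of $R_0(n)$ and a symbol $tm^n\sr ty$ for each element of $M_0(n)$. The axioms for these symbols record the variables and the substitution table of $(R_0,M_0)$. On the sort $pr$ it has a constant $c$ and the J\'onsson--Tarski operations \cite{JT}, with axioms
$$\pi_0\langle x,x'\rangle=x,\qquad \pi_1\langle x,x'\rangle=x',\qquad \langle\pi_0x,\pi_1x\rangle=x.$$
Read from left to right, these rules decrease size and have joinable critical pairs, so they decide equality of sort $pr$. In a context with $n$ variables of sort $tm$, the terms of sort $tm$ form $R_0(n)$. The terms of sort $ty$ form the disjoint union of $M_0(n)$ and the variables of that sort.

Hence $\TT_1$ is admissible. By Corollary \ref{sorts}, the monad $R_1=R^\flat_{\TT_1}$ is computable, and $(R_0,M_0)\sr(R_1,R_1)$ is a computable injective morphism with decidable image.

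\emph{Step 2: a presentation of $R_1$.} Enumerate $R_1(1)$ computably as $h_0,h_1,\dots$, starting with $\pi_0x_0$, $\pi_1x_0$, $x_0$ and $c$. Put $I=\{(i,j,k)\mid h_i=h_j(h_k)\}$. Let $R'$ be presented by $c$, $\langle-,-\rangle$ and unary symbols $\mathsf h_i$, with axioms
\begin{gather}
\mathsf h_0\langle x,x'\rangle=x,\quad \mathsf h_1\langle x,x'\rangle=x',\quad \langle\mathsf h_0x,\mathsf h_1x\rangle=x,\quad \mathsf h_2x=x,\quad \mathsf h_3x=c,\label{five}\\
\mathsf h_ix=\mathsf h_j(\mathsf h_kx)\qquad\text{for }(i,j,k)\in I.\label{table}
\end{gather}
We claim that the evident morphism $R'\sr R_1$ is an isomorphism.

By induction, every term in one variable equals some $\mathsf h_ix$ in $R'$. The only case that needs an argument is $\langle\mathsf h_jx,\mathsf h_kx\rangle$. Choose $i$ with $h_i=\langle h_j,h_k\rangle$. Then $(j,0,i)$ and $(k,1,i)$ lie in $I$, and the third axiom of (\ref{five}) applies. Moreover, $h_i=h_j$ implies $(i,j,2)\in I$, and so $\mathsf h_ix=\mathsf h_jx$. Thus $R'(1)\sr R_1(1)$ is bijective.

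The pairing for $n>0$, and the constant for $n=0$, make the function $R'(n)\sr R_1(n)$ a retract of this bijection. The claim follows.

\emph{Step 3: finitely many axioms.} The set $I$ is non-empty and computably enumerable. So it is the range of a triple $(f_0,f_1,f_2)$ of primitive recursive functions. We define a finite theory $\TT_2$ with two sorts, $code$ and $data$.

On $code$ it has $0$, a successor $\mathsf s$, and the symbols and equations of primitive recursive definitions of $f_0,f_1,f_2$. It also has ternary symbols $b_0,b_1,b_2$ with
$$b_\nu(0,y,z)=z,\qquad b_\nu(\mathsf sy',y,z)=b_\nu(y',y,z).$$
These equations form a terminating orthogonal rewriting system, so each term has a unique computable normal form \cite{BN}. The closed normal forms are the numerals $\underline i$. Write $c_\nu(y)=b_\nu(y,y,f_\nu(y))$.

On $data$ the theory has $c$ and $\langle-,-\rangle$, and there is a symbol $y\cdot x$ of arity $code\times data\sr data$. The axioms of sort $data$ are (\ref{five}), with $\underline i\cdot x$ in place of $\mathsf h_ix$, and
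\begin{equation}\label{one}
c_0(y)\cdot x=c_1(y)\cdot(c_2(y)\cdot x).
\end{equation}

We show that $\TT_2$ is admissible. Fix a context, and let $K$ be the set of normal forms of sort $code$ in it. No symbol leads from $data$ to $code$. Hence the terms of sort $data$, modulo $\TT_2$, are those of a one-sorted theory $\TT_K$. Its symbols are $c$, $\langle-,-\rangle$ and one unary symbol for each element of $K$. Its axioms are (\ref{five}) and the normalized instances of (\ref{one}) for $y\in K$.

The instances where $y$ is a numeral are exactly (\ref{table}). Any other $y\in K$ has the form $\mathsf s^ky'$, where $y'$ is neither $0$ nor a successor. The normal form of $c_\nu(y)$ is then
$$d_\nu(y)=b_\nu(y',y,z_\nu),$$
where $z_\nu$ is the normal form of $f_\nu(y)$. The terms $d_\nu(y)$ are not numerals. They can be recognized effectively, and each determines $\nu$ and $y$. So the instance of (\ref{one}) at $y$ merely defines the symbol $d_0(y)$, which occurs in no other axiom.

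After these definitions are eliminated, $\TT_K$ is the presentation of $R_1$ from Step 2 together with free unary symbols. Equality in such a theory is decidable. To see this, apply Corollary \ref{sorts} to the theory with $R_1$ on one sort, and with a constant and countably many free unary symbols on another. The extra constant creates no new equalities, since it can be replaced by $c$.

Thus equality in $\TT_2$ is decidable. In a context consisting of $n$ variables of sort $data$, the set $K$ contains only numerals, so the terms of sort $data$ form exactly $R_1(n)$. Both sorts have closed terms, and neither proves two variables equal. So $\TT_2$ is admissible.

Put $R=R^\flat_{\TT_2}$. This monad is finitely presented. By Corollary \ref{sorts} it has decidable equality, and $R_1\sr R$ is a computable injective morphism with decidable image. The composite
$$CC\sr C(R_0,M_0)\sr C(R_1,R_1)\sr C(R,R)$$
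is the required embedding $F$. If strengthening is decidable, membership in its image is decided by induction on length, using Step 1.

Conversely, let $F$ be any computable embedding into a computable $C(R,R)$ with decidable image. Let $e$ be an expression over a type $Y$, and let $s$ be the section of $p_{F(Y)}$ with last entry $|Y|$. Then $e$ is in the image of $p_Y^*$ exactly when $s^*F(e)$ is in the image of $F$ and $p_{F(Y)}^*s^*F(e)=F(e)$. Both conditions are decidable.
\end{proof}

\begin{corollary}
Every computable C-system satisfying \Wp\ has a computable faithful erasure satisfying $(T)$ and $(S)$ in a pair $(R,R)$, where $R$ is finitely presented and has decidable equality.
\end{corollary}
\begin{proof}
The C-system $CC'$ from the proof of Theorem \ref{main} is computable and satisfies \Wp\ and \Pp. Apply Theorem \ref{finite} to it and compose with $t\mapsto(t,*)$.
\end{proof}

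\end{document}
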